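\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ta}{\theta_{\alpha}}
\newcommand{\vta}{\vartheta_{\alpha}}
\newcommand{\vh}{\widehat{\vartheta}}
\newcommand{\vt}{\widetilde{\vartheta}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\MQ}{(\mathcal{M}_Q)}
\newcommand{\ML}{(\mathcal{M}_L)}
\newcommand{\AG}{(\mathcal{A}_\gamma)}

\begin{document}
\title[Sharp almost sure rates for superquantiles]
{Sharp almost sure rates for the recursive estimation of superquantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two superquantile algorithms of Bercu, Costa and Gadat, with steps of order $n^{-a}$ for the quantile and $n^{-b}$ for the superquantile, where $0<a,b\leq 1$. We find the exact moment conditions for their quadratic strong law and their law of iterated logarithm. Under these conditions, the convexified estimator obeys the law of iterated logarithm for every distribution with a unique quantile, with or without a density, if and only if $b/2\leq a\leq 1-b/2$. For the quadratic strong law, the range is $b/2<a\leq 1-b/2$. The exact ranges are also obtained when the distribution function behaves like a power at the quantile.
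\end{abstract}

\maketitle

\section{Introduction}

The superquantile, or conditional value at risk, is the average of the largest values of a random loss. When observations arrive one at a time, it can be estimated by a recursion which runs alongside the Robbins-Monro algorithm \cite{RM} for the quantile.

\vspace{1ex}\noindent
Fix $\alpha\in]0,1[$ and let $X$ be a real random variable with distribution function $F$. We assume throughout that the law of $X$ is \emph{admissible}, which means that $\dE[X^+]<\infty$ and that, for some real number $\ta$,
\begin{equation}\label{ADM}
F(\theta)<\alpha \ \text{ if } \theta<\ta,\qquad F(\theta)>\alpha \ \text{ if } \theta>\ta,\qquad F(\ta)<1.
\end{equation}
In other words, the quantile $\ta$ is unique and is not the right endpoint of the support. Atoms are allowed, even at $\ta$, and the left tail is arbitrary. The superquantile is \cite{RU}
\begin{equation}
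\vta=\ta+\frac{\dE[(X-\ta)^+]}{1-\alpha}.
\end{equation}
Bercu, Costa and Gadat \cite{BCG} gave a quadratic strong law (QSL) and a law of iterated logarithm (LIL) for two recursive estimators of $\vta$. They require a smooth density which is positive at $\ta$, a moment of order larger than two, and a restricted range of steps. Our purpose is to find out what is really needed. We identify the necessary and sufficient moment conditions, as well as the exact set of steps for which every regularity assumption can be dropped.

\vspace{1ex}\noindent
Section \ref{S-O} recalls the algorithms and earlier work, and Section \ref{S-MR} contains the statements. The method is set out in Section \ref{S-MA}. The limit theorems are proved in Section \ref{S-P} and their optimality in Section \ref{S-N}.

\section{Overview of existing literature}\label{S-O}

Let $(X_n)$ be independent copies of $X$. The quantile is estimated by
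\begin{equation}\label{RMALGO}
\theta_{n+1}=\theta_n-a_n\bigl(\rI_{\{X_{n+1}\leq\theta_n\}}-\alpha\bigr),
\end{equation}
and the standard and convexified estimators of the superquantile are
\begin{equation}\label{SQALGO}
\left\{\begin{aligned}
\vh_{n+1}&=\vh_n+b_n\Bigl(\frac{X_{n+1}}{1-\alpha}\rI_{\{X_{n+1}>\theta_n\}}-\vh_n\Bigr),\\
\vt_{n+1}&=\vt_n+b_n\Bigl(\theta_n+\frac{(X_{n+1}-\theta_n)^+}{1-\alpha}-\vt_n\Bigr).
\end{aligned}\right.
\end{equation}
The initial values are arbitrary real numbers. In the whole paper,
\begin{equation}\label{STEPS}
a_n=\frac{a_1}{n^a},\qquad b_n=\frac{b_1}{n^b},\qquad 0<a,b\leq 1,
\end{equation}
with $a_1,b_1>0$, and $b_1>1/2$ if $b=1$.

\vspace{1ex}\noindent
The convexified algorithm goes back to Bardou, Frikha and Pag\`es \cite{BFP}, who proved its convergence and the asymptotic normality of its average. The closest work to ours is \cite{BCG}, whose arXiv numbering we use. Theorems 3.2 and 3.3 there state the QSL and the LIL of both estimators for $1/2<a<b\leq 1$, under the assumptions recalled above, and Remark 3.2 announces the constants for $1/2<b<a<1$. Later papers deal with quadratic risk and weak convergence, still for a Lipschitz density which is positive at $\ta$. Costa and Gadat \cite{CG} analyze a variant built on the averaged quantile. Cr\'epey, Frikha and Louzi \cite{CFL}, and the same authors with Pag\`es \cite{CFLP}, treat nested and multilevel versions with $b=1$.

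\vspace{1ex}\noindent
For general stochastic algorithms, the LIL and the QSL are studied in \cite{GK,LR,Pel}, and an upper bound valid for steps which are not square summable is in \cite{TK}. The LIL of \cite{Pel,TK} needs a nondegenerate linearization and, for a step $n^{-b}$, a moment of order larger than $2/b$. For two time scales, see \cite{MP} for asymptotic normality and \cite{SA} for the effect of nonlinear remainders on the rate. The moment condition which appears below for $b<1$ is the one found by Lai \cite{Lai} for delayed sums of independent variables.

\vspace{1ex}\noindent
In order to dispense with linearization, we regard \eqref{RMALGO} as a subgradient method. Identity \eqref{TELE} is the usual starting point of regret bounds \cite{Zin}. Estimate \eqref{KEY} is a pathwise one-dimensional relative of the last-iterate bounds in \cite{SZ,HLPR}; see \cite{BCCP,OPW} for recent progress. Convergence under bounded noise without square summable steps is classical \cite{Ben}, and rates near a degenerate minimum are studied in \cite{Tad}.

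\section{Main results}\label{S-MR}

The cases $b<1$ and $b=1$ can be treated together. Let $\lambda=0$ if $b<1$ and $\lambda=1/(2b_1)$ if $b=1$, and put
$$
\kappa=\frac{1}{2(1-\lambda)},\qquad B_n=\sum_{k=1}^n b_k,\qquad r_n=\sqrt{2b_n\log B_n}.
$$
For $0\leq v<\infty$, we say that an estimator $(\vartheta_n)$ satisfies QSL$(v)$ if
\begin{equation}
\lim_{n\to\infty}\frac{1}{B_n}\sum_{k=1}^n(\vartheta_k-\vta)^2=\kappa v\qquad\text{a.s.}
\end{equation}
and that it satisfies LIL$(v)$ if
\begin{equation}
\limsup_{n\to\infty}\frac{\vartheta_n-\vta}{r_n}=-\liminf_{n\to\infty}\frac{\vartheta_n-\vta}{r_n}=\sqrt{\kappa v}\qquad\text{a.s.}
\end{equation}
The associated seminorms on sequences $x=(x_n)$, with values in $[0,\infty]$, are
$$
\|x\|_Q=\limsup_{n\to\infty}\Bigl(\frac1{B_n}\sum_{k=1}^n|x_k|^2\Bigr)^{1/2},\qquad
\|x\|_L=\limsup_{n\to\infty}\frac{|x_n|}{r_n}.
$$
Two variances will occur,
$$
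\tau^2=\frac{\mathrm{Var}((X-\ta)^+)}{(1-\alpha)^2},\qquad
\sigma^2=\frac{\mathrm{Var}(X\rI_{\{X>\ta\}})}{(1-\alpha)^2}.
$$
The conclusions of Theorems 3.2 and 3.3 in \cite{BCG} are exactly QSL$(\tau^2)$ and LIL$(\tau^2)$. We shall use the following conditions.
\begin{itemize}
\item[$\MQ$] $\dE[(X^+)^2]<\infty$.
\item[$\ML$] $\dE[(X^+)^2]<\infty$ if $b=1$, and $\dE\bigl[(X^2/\log X)^{1/b}\,\rI_{\{X>e\}}\bigr]<\infty$ if $b<1$.
\item[$\AG$] For some $f>0$, $F(\ta+u)-\alpha\sim f\,\mathrm{sign}(u)|u|^\gamma$ as $u\to0$.
\end{itemize}
Here $\gamma>0$. Note that $\ML$ implies $\MQ$, and that $\AG$ with $\gamma=1$ only says that $F$ has a derivative $f>0$ at the single point $\ta$.

\vspace{1ex}\noindent
We begin with the necessity of the moment conditions.

\begin{thm}\label{T-MOM}
Let $(\vartheta_n)$ be either estimator, with any steps \eqref{STEPS}. If $\MQ$ fails, then $\|\vartheta-\vta\|_Q=\infty$ a.s. If $\ML$ fails, then $\|\vartheta-\vta\|_L=\infty$ a.s.
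\end{thm}

Our central result gives the steps for which nothing else is needed.

\begin{thm}\label{T-FREE}
The following holds for every admissible law.
\begin{enumerate}
\item[(i)] If $b/2\leq a\leq 1-b/2$, then $(\vt_n)$ satisfies {\rm LIL}$(\tau^2)$ under $\ML$.
\item[(ii)] If $b/2<a\leq 1-b/2$, then $(\vt_n)$ satisfies {\rm QSL}$(\tau^2)$ under $\MQ$.
\item[(iii)] If $a=b/2$, then $(\vh_n)$ satisfies {\rm LIL}$(\tau^2)$ under $\ML$.
\item[(iv)] If $a<b/2$, then $\|\vt-\vta\|_Q=\|\vt-\vta\|_L=\infty$ a.s.
\end{enumerate}
The ranges in {\rm (i)--(iii)} are optimal: outside each of them, the conclusion fails for some bounded $X$ with a density. Moreover, for every $(a,b)$, there is such an $X$ for which $(\vh_n)$ does not satisfy {\rm QSL}$(\tau^2)$.
\end{thm}

\begin{rem}
For the fastest rate $b=1$, the only distribution-free exponent is $a=1/2$, which lies outside the range of \cite{BCG}. With $a_n=a_1/\sqrt n$ and $b_n=1/n$, both estimators satisfy
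$$
\limsup_{n\to\infty}\ \pm\Bigl(\frac{n}{2\log\log n}\Bigr)^{1/2}(\vartheta_n-\vta)=\tau\qquad\text{a.s.}
$$
for every admissible law such that $\dE[(X^+)^2]<\infty$.
\end{rem}

\begin{rem}
Theorem \ref{T-MOM} shows that the LIL in Theorem 3.3 of the arXiv version of \cite{BCG} needs a stronger hypothesis than a moment of order $p>2$. A Student law with $\nu\in]2,2/b[$ degrees of freedom is a counterexample. The series $\sum f_n^{p/2}$ in the proof of Lemma 5.4 there converges only for $p>2/b$. The QSL is not affected.
\end{rem}

When $a>1-b/2$, the answer depends on how flat $F$ is at the quantile. Let
$$
a^*=1-\frac b2\cdot\frac{\gamma-1}{\gamma+1}.
$$

\begin{thm}\label{T-GAMMA}
Assume $\AG$ with $(a,\gamma)\neq(1,1)$.
\begin{enumerate}
\item[(i)] Under $\ML$, $(\vt_n)$ satisfies {\rm LIL}$(\tau^2)$ if and only if $b/2\leq a\leq a^*$.
\item[(ii)] Under $\MQ$, $(\vt_n)$ satisfies {\rm QSL}$(\tau^2)$ if and only if $b/2<a<a^*$.
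\end{enumerate}
If $a=\gamma=1$, under the same moment conditions, both laws hold when $4a_1f>b$ and both fail when $4a_1f<b$.
\end{thm}

The lower threshold comes from a bias which can be computed.

\begin{thm}\label{T-BIAS}
Assume $\AG$ and $a\leq b/2$. Let $(\vartheta_n)$ be either estimator, and set
$$
\beta=\frac{\alpha}{2(\gamma+1)(1-2\lambda a)}\ \text{ for }(\vt_n),\qquad
\beta=\frac{-\gamma\alpha}{2(\gamma+1)(1-2\lambda a)}\ \text{ for }(\vh_n).
$$
If $a<b/2$ and $\ML$ holds, then $(\vartheta_n-\vta)/a_n\to\beta$ a.s. If $a=b/2$ and $\MQ$ holds, then $(\vartheta_n)$ satisfies {\rm QSL}$\bigl(\tau^2+a_1^2\beta^2/(\kappa b_1)\bigr)$.
\end{thm}

We finally turn to the standard estimator when $F$ is differentiable at $\ta$.

\begin{thm}\label{T-STD}
Assume $\AG$ with $\gamma=1$ and $a>b/2$. If $a=1$, assume also $2a_1f>b$. Then $(\vh_n)$ satisfies {\rm QSL}$(v)$ under $\MQ$ and {\rm LIL}$(v)$ under $\ML$, where $v=\tau^2$ if $a<b$, $v=\sigma^2$ if $a>b$, and
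\begin{equation}\label{MIXED}
v=\sigma^2-\frac{\rho}{1+\rho-2\lambda}\Bigl(\sigma^2-\tau^2-\frac{\lambda\alpha\ta^2}{(1-\alpha)(\rho-\lambda)}\Bigr),\qquad \rho=\frac{a_1f}{b_1},
\end{equation}
if $a=b$. For $a=b<1$, this reduces to $v=(\sigma^2+\rho\tau^2)/(1+\rho)$.
\end{thm}

\begin{rem}
For $a<1$, the sufficiency in Theorem \ref{T-GAMMA} only uses a lower bound $|F(\ta+u)-\alpha|\geq c|u|^\gamma$ near zero. We do not claim a criterion for each individual law when $a>1-b/2$. Nor do we treat the equality case $a=\gamma=1$, $4a_1f=b$, or classify the behavior of $(\vh_n)$ beyond the cases stated above.
\end{rem}

\section{Our martingale approach}\label{S-MA}

We compare both estimators with a linear recursion driven by independent variables. Below, $c$ and $C$ are positive constants which may change from line to line, $|\cdot|$ is the Euclidean or operator norm, and $\|\cdot\|$ is either of the two seminorms. We write $x\approx y$ if $\|x-y\|_Q=\|x-y\|_L=0$ a.s. This holds in particular if $x_n-y_n=o(\sqrt{b_n})$ a.s. A perturbation with $\|\cdot\|_Q=0$ does not change a QSL, and one with $\|\cdot\|_L=0$ does not change a LIL.

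\vspace{1ex}\noindent
Call a square matrix $A$ \emph{stable} if $\langle x,Ax\rangle>\lambda|x|^2$ for all $x\neq0$, and put $\bar A=A-\lambda I$. Fix $n_0\geq2$ with $b_{n_0}<1$. Given a sequence $x$, let $y=S^A(x)$ be defined by $y_n=0$ for $n\leq n_0$ and, for $n\geq n_0$,
\begin{equation}\label{FILTER}
y_{n+1}=(I-b_nA)y_n+b_nx_n.
\end{equation}
For the scalar $A=1$, we simply write $S$. The map $S$ is linear and order preserving. Since $b_n/b_{n+1}=1+2\lambda b_n+o(b_n)$, the rescaled sequence $w_n=y_n/\sqrt{b_n}$ satisfies
\begin{equation}\label{W}
w_{n+1}=T_nw_n+t_nx_n,\qquad T_n=I-b_n(\bar A+o(1)),\qquad t_n=\frac{b_n}{\sqrt{b_{n+1}}}.
\end{equation}
Here $(t_n)$ is decreasing, $t_n^2\sim b_n$, and $|T_n|\leq1-cb_n$ for large $n$ if $A$ is stable.

\begin{lem}\label{L-DET}
Let $A$ be stable.
\begin{enumerate}
\item[(a)] If $y$ solves \eqref{FILTER} for large $n$, possibly with $A+o(1)$ in place of $A$, then $\|y\|\leq C\|x\|$. If $x_n=0$ for large $n$, then $y_n=o(\sqrt{b_n})$.
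\item[(b)] If $x_n\sim n^{-\mu}$ with $0\leq\mu\leq b/2$, then $S(x)_n\sim n^{-\mu}/(1-2\lambda\mu)$. If $x_n\geq cn^{-\mu}$ for large $n$, with $0\leq\mu<b/2$, then $\|S(x)\|=\infty$.
\item[(c)] If $x_n=(\varphi_n-\varphi_{n+1})/a_n$ and $b_n\varphi_n/a_n=o(\sqrt{b_n})$, then $S(x)\approx0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For large $n$, \eqref{W} gives
$$
|w_{n+1}|\leq(1-cb_n)|w_n|+cb_n\frac{2|x_n|}{c\sqrt{b_n}}.
$$
As $B_n$ increases to infinity, this proves the claim on $\|\cdot\|_L$ and the last claim. By convexity, we also have $|w_{n+1}|^2\leq(1-cb_n)|w_n|^2+4|x_n|^2/c$. Summing gives the claim on $\|\cdot\|_Q$.

(b) The sequence $y_n=n^{-\mu}$ solves \eqref{FILTER} with $A=1$ and an input equivalent to $(1-2\lambda\mu)n^{-\mu}$, where $1-2\lambda\mu>0$. We conclude by comparison, since by (a) the initial value and finitely many inputs only contribute $o(\sqrt{b_n})$.

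(c) Let $\delta_n=b_n/a_n$ and $z_n=S(x)_n+\delta_{n-1}\varphi_n$. Then
$$
z_{n+1}=(1-b_n)z_n+\bigl(\delta_n-(1-b_n)\delta_{n-1}\bigr)\varphi_n.
$$
The last term is $O(b_n\delta_n|\varphi_n|)$ because $1/n=O(b_n)$. Hence $z\approx0$ by (a).
\end{proof}

Let $\cF_n=\sigma(X_1,\ldots,X_n)$. By a martingale difference, we mean an $\cF_{n+1}$-measurable variable $\xi_n$ with $\dE[\xi_n|\cF_n]=0$. The next two lemmas are proved in Section \ref{S-P}.

\begin{lem}\label{L-NOISE}
Let $A$ be stable.
\begin{enumerate}
\item[(a)] If $(\xi_n)$ are uniformly bounded martingale differences and $\dE[|\xi_n|^2|\cF_n]\to0$ a.s., then $S^A(\xi)\approx0$.
\item[(b)] Let $(\veps_n)$ be i.i.d. centered vectors with covariance $\Gamma$, let $M=S^A(\veps)$, and let $\Sigma$ be the solution of $\bar A\Sigma+\Sigma\bar A^T=\Gamma$. Then
\begin{equation}\label{LINQSL}
\frac1{B_n}\sum_{k=1}^nM_kM_k^T\to\Sigma,\qquad \frac1{B_n}\sum_{k=1}^n\sqrt{b_k}\,M_k\to0\qquad\text{a.s.}
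\end{equation}
If moreover $|\veps_1|$ satisfies $\ML$, then for every vector $e$,
\begin{equation}\label{LINLIL}
\limsup_{n\to\infty}\frac{\langle e,M_n\rangle}{r_n}=\sqrt{e^T\Sigma e}\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{lem}

For the quantile algorithm, put $u_n=\theta_n-\ta$,
$$
h(u)=F(\ta+u)-\alpha,\qquad \ell(u)=\int_0^uh(t)\,dt,
$$
$$
U_n=\rI_{\{X_{n+1}\leq\theta_n\}}-\alpha,\qquad V_n=U_n-h(u_n).
$$
Then $0\leq\ell(u)\leq uh(u)$, the $V_n$ are martingale differences with $|V_n|\leq1$, and
\begin{equation}\label{UREC}
u_{n+1}=u_n-a_nU_n=u_n-a_nh(u_n)-a_nV_n.
\end{equation}

\begin{lem}\label{L-KEY}
The following statements hold almost surely.
\begin{enumerate}
\item[(a)] For every admissible law, $u_n\to0$ and
\begin{equation}\label{KEY}
\ell(u_n)\leq\frac{3u_{\lceil n/2\rceil}^2}{na_n}+O(a_n\log^2n).
\end{equation}
\item[(b)] If $a<1$ and $|h(u)|\geq c|u|^\gamma$ near zero, with $\gamma>1$, then
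$$
u_n=O\bigl((a_n\log n)^{\frac1{\gamma+1}}+(na_n)^{-\frac1{\gamma-1}}\bigr),\qquad
\ell(u_n)=O\bigl(a_n\log^2n+(na_n)^{-\frac{\gamma+1}{\gamma-1}}\bigr).
$$
\item[(c)] If $\liminf_{u\to0}h(u)/u\geq f>0$, then $u_n=O(n^{-\mu})$ for every $\mu<a/2$, subject to $\mu<a_1f$ when $a=1$.
\end{enumerate}
\end{lem}

We can now decompose the estimators. Let $Y_n$ and $Z_n$ be the inputs in \eqref{SQALGO}, so that $\vh_{n+1}=(1-b_n)\vh_n+b_nY_n$ and $\vt_{n+1}=(1-b_n)\vt_n+b_nZ_n$. Introduce the i.i.d. centered variables
$$
\zeta_n=\ta+\frac{(X_{n+1}-\ta)^+}{1-\alpha}-\vta,
$$
whose variance is $\tau^2$. By Lemma \ref{L-NOISE}(b) with $A=1$, the sequence $\vta+S(\zeta)$ satisfies QSL$(\tau^2)$ under $\MQ$ and LIL$(\tau^2)$ under $\ML$. We have the exact identities
$$
(1-\alpha)(Z_n-\vta-\zeta_n)=\int_0^{u_n}\bigl(\rI_{\{X_{n+1}\leq\ta+t\}}-\alpha\bigr)dt,\qquad
Y_n=Z_n-\frac{\theta_nU_n}{1-\alpha}.
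$$
The integral equals $\ell(u_n)$ plus a martingale difference bounded by $2|u_n|$. Likewise, $u_nU_n=u_nh(u_n)+u_nV_n$. Lemma \ref{L-NOISE}(a) applies to these two martingale differences after multiplication by $\rI_{\{|u_n|\leq1\}}$, which alters finitely many terms. With $c_\alpha=\ta/(1-\alpha)$, we obtain for every admissible law
\begin{align}
\vt-\vta&\approx S(\zeta)+\frac{S(\ell(u))}{1-\alpha},\label{DECT}\\
\vh-\vt&\approx-c_\alpha S(U)-\frac{S(uh(u))}{1-\alpha}.\label{DECH}
\end{align}
Suppose that $F$ is continuous at $\ta$, and let $U_n^*=\rI_{\{X_{n+1}\leq\ta\}}-\alpha$. Then $V_n-U_n^*$ is a bounded martingale difference with conditional variance at most $|h(u_n)|\to0$. In that case,
\begin{equation}\label{DECH2}
\vh-\vta\approx S(\zeta-c_\alpha U^*)+\frac{S\bigl(\ell(u)-(\ta+u)h(u)\bigr)}{1-\alpha}.
\end{equation}
Moreover, $\dE[\zeta_nU_n^*]=-\alpha(\vta-\ta)$ and the variance of $\zeta_n-c_\alpha U_n^*$ is
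\begin{equation}\label{SIGTAU}
\sigma^2=\tau^2+2c_\alpha\alpha(\vta-\ta)+c_\alpha^2\alpha(1-\alpha).
\end{equation}
Finally, for any admissible law, \eqref{UREC} gives
\begin{equation}\label{TELE}
U_n=\frac{u_n-u_{n+1}}{a_n},\qquad u_nU_n=\frac{u_n^2-u_{n+1}^2}{2a_n}+\frac{a_nU_n^2}{2}.
\end{equation}
If $a\leq b/2$, then $b_n/a_n=O(\sqrt{b_n})$. Since $u_n\to0$, Lemma \ref{L-DET}(c) yields
\begin{equation}\label{SMALLA}
S(U)\approx0,\qquad S(uh(u))\approx\tfrac12S(a_nU_n^2)\qquad\text{if } a\leq b/2.
\end{equation}

\section{Proofs of the almost sure convergence results}\label{S-P}

\subsection{The linear recursion.}
We use three classical facts, besides the Hartman-Wintner LIL \cite{HW}.
\begin{itemize}
\item A locally square integrable martingale satisfies $N_n=o(\langle N\rangle_n)+O(1)$ a.s. \cite{Duflo}.
\item If $N_0=0$ and the increments are bounded by $K$, Freedman's inequality \cite{Fre} states that for $y,v>0$,
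$$
\dP\bigl(N_n\geq y\text{ and }\langle N\rangle_n\leq v\text{ for some }n\bigr)\leq\exp\Bigl(-\frac{y^2}{2(v+Ky)}\Bigr).
$$
\item Let $R_j$ be a sum of independent centered variables bounded by $K_j$, with variance $s_j^2\geq c$ and $K_j^2\log j\to0$. For $0<y<1$, Kolmogorov's lower bound \cite[Theorem 5.2.2]{Stout} gives $\dP(R_j>ys_j\sqrt{2\log j})\geq1/j$ for large $j$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{L-NOISE}]
Let $x$ stand for $\xi$ or $\veps$, with $\Gamma=\Sigma=0$ in the first case, and let $w$ be as in \eqref{W}.

\vspace{1ex}\noindent
$\bullet$ \emph{The quadratic strong law.} We have $\sum_{k\leq n}t_k^2x_kx_k^T=B_n\Gamma+o(B_n)$ a.s. For $\veps$, this follows from the strong law of large numbers and an Abel transform. For $\xi$, the compensator is $o(B_n)$ and the compensated sum has bracket $O(B_n)$.

Let $G_n=\sum_{k\leq n}b_kw_kw_k^T$ and let $D_n$ be its trace. Expand $w_{k+1}w_{k+1}^T$ with \eqref{W} and sum over $k\leq n$. The cross terms form a martingale with bracket $O(D_n)$, so they contribute $o(D_n)+O(1)$. Taking traces, we first get
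$$
|w_{n+1}|^2+D_n=O(B_n).
$$
The matrix identity then becomes
$$
w_{n+1}w_{n+1}^T+\bar AG_n+G_n\bar A^T=B_n\Gamma+o(B_n).
$$
The map $G\mapsto\bar AG+G\bar A^T$ is invertible. Hence $G_n/B_n\to\Sigma$ along the set $\mathcal N$ of those $n$ for which $|w_{n+1}|^2\leq\sqrt{B_n}$. As $D_n=O(B_n)$, the sum of $b_k$ over $k\leq n$, $k\notin\mathcal N$, is $o(B_n)$. Consecutive elements $n'<n''$ of $\mathcal N$ therefore satisfy $B_{n'}\sim B_{n''}$. Since $(G_n)$ is nondecreasing, $G_n/B_n\to\Sigma$ along all integers.

Next, summing \eqref{W} and using $\sum_{k\leq n}b_k|w_k|\leq\sqrt{B_nD_n}=O(B_n)$, we find
$$
\bar A\sum_{k\leq n}b_kw_k=-w_{n+1}+\sum_{k\leq n}t_kx_k+o(B_n)=o(B_n).
$$
This proves \eqref{LINQSL}, as well as $\|S^A(\xi)\|_Q=0$.

\vspace{1ex}\noindent
$\bullet$ \emph{Blocks.} For $\eta>0$, let $n_j=\min\{n:B_n\geq j\eta\}$ and $I_j=[n_j,n_{j+1}[$. Then $\sum_{k\in I_j}t_k^2\to\eta$, and $\log B_n\sim\log j$ for $n\in I_j$. Put
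$$
\Delta_j=\max_{n\in I_j}\Bigl|\sum_{k=n_j}^nt_kx_k\Bigr|,\qquad
\Delta^\eta(x)=\limsup_{j\to\infty}\frac{\Delta_j}{\sqrt{2\log j}}.
$$
On $I_j$, the sequence $z_n=w_n-\sum_{n_j\leq k<n}t_kx_k$ satisfies $|z_{n+1}|\leq(1-cb_n)|z_n|+Cb_n\Delta_j$. For $\eta=1$ and large $j$, it follows that $|w_n|\leq|w_{n_j}|+C\Delta_j$ on $I_j$ and that $|w_{n_{j+1}}|\leq e^{-c/2}|w_{n_j}|+C\Delta_j$. Consequently, for any sequence $x$,
\begin{equation}\label{BLOCK}
\|S^A(x)\|_L\leq C\Delta^1(x).
\end{equation}
Suppose that the $x_n$ are uniformly bounded martingale differences and that, almost surely, $\dE[|x_n|^2|\cF_n]\leq s^2$ for large $n$, where $s>0$ is a constant. Apply Freedman's inequality to each coordinate on $I_j$, with $v=2\eta s^2$ and $y=2\sqrt{v\log j}$. As $b_n\log B_n\to0$, the bound is $j^{-2+o(1)}$. By the Borel-Cantelli lemma,
\begin{equation}\label{BLOCK2}
\Delta^\eta(x)\leq Cs\sqrt\eta\qquad\text{a.s.}
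\end{equation}
For $\xi$, we may take $s$ arbitrarily small, which completes the proof of (a).

\vspace{1ex}\noindent
$\bullet$ \emph{The LIL for bounded $\veps$.} By \eqref{BLOCK} and \eqref{BLOCK2}, $\|M\|_L\leq C$. The covariance $\Sigma_n$ of $w_n$ satisfies $\Sigma_{n+1}-\Sigma=T_n(\Sigma_n-\Sigma)T_n^T+o(b_n)$, so $\Sigma_n\to\Sigma$. Let $s^2=e^T\Sigma e$. The variable $\langle e,w_n\rangle$ is a sum of independent centered terms bounded by
$$
K_n=C\max_{k\leq n}\sqrt{b_k}\,\exp(-c(B_n-B_k)).
$$
Separating the cases $B_k\geq B_n/2$ and $B_k<B_n/2$ shows that $K_n^2\log B_n\to0$. Freedman's inequality and the Borel-Cantelli lemma then give $\limsup|\langle e,w_{n_j}\rangle|/\sqrt{2\log j}\leq s$. On $I_j$, we have $|w_n-w_{n_j}|\leq C\eta\max_{k\in I_j}|w_k|+\Delta_j$. Thus $\|\langle e,M\rangle\|_L\leq s+C\eta+C\sqrt\eta$. Letting $\eta\to0$ gives the upper bound, and settles the case $s=0$.

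If $s>0$, take $\eta$ large and write $w_{n_{j+1}}=\Pi_jw_{n_j}+R_j$, where $\Pi_j$ is the product of the $T_k$ over $I_j$. The $R_j$ are independent. For large $j$, $|\Pi_j|\leq \exp(-c\eta/2)$ and $\mathrm{Var}\langle e,R_j\rangle\geq s^2-C\exp(-c\eta)$. Kolmogorov's lower bound and the second Borel-Cantelli lemma yield
$$
\limsup_{n\to\infty}\frac{\langle e,M_n\rangle}{r_n}\geq\sqrt{s^2-C\exp(-c\eta)}-C\exp(-c\eta/2).
$$
Letting $\eta\to\infty$ proves \eqref{LINLIL} for bounded $\veps$.

\vspace{1ex}\noindent
$\bullet$ \emph{Truncation.} Split $\veps_n$ into a bounded centered part and a centered part with arbitrarily small variance. Since $\Sigma$ is continuous in $\Gamma$, it suffices by \eqref{BLOCK} to prove that $\Delta^1(x)\leq C$ for i.i.d. centered real variables with variance one such that $|x_1|$ satisfies $\ML$, where $C$ does not depend on their law.

If $b=1$, the ratio $n_{j+1}/n_j$ is bounded and $\log j\sim\log\log n_j$. The claim follows from the Hartman-Wintner LIL and an Abel transform.

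If $b<1$, then $\log j\sim(1-b)\log k$ for $k\in I_j$. For any real variable $X$ and any $K>0$,
\begin{equation}\label{SERIES}
\ML\iff\sum_n\dP\bigl(X>K\sqrt{n^b\log n}\bigr)<\infty,
\end{equation}
because the inverse of $t\mapsto\sqrt{t^b\log t}$ is of order $(y^2/\log y)^{1/b}$. Fix $2<p<\min(3,2/b)$, so that $\dE|x_1|^p<\infty$. For $\delta>0$ and $k\in I_j$, let
$$
z_k=\min\bigl(t_kx_k\sqrt{\log j},\ \delta\log j\bigr).
$$
By \eqref{SERIES}, the truncation is a.s. active only finitely often. We have $\dE[z_k]\leq0$ and $\exp(z)\leq1+z+z^2/2+|z|^p\exp(z^+)$. Hence $\dE[\exp(z_k)]\leq\exp(v_k)$, where
$$
v_k=\tfrac12t_k^2\log j+\dE|x_1|^p\,t_k^p(\log j)^{p/2}j^\delta.
$$
Now $\sum_{k\in I_j}t_k^p=O(b_{n_j}^{p/2-1})$ decays like a power of $j$. For $\delta$ small enough, we get $\sum_{k\in I_j}v_k=(1/2+o(1))\log j$. By the maximal inequality for the supermartingale $\exp(\sum(z_k-v_k))$, the probability that a partial sum of the $z_k$ on $I_j$ exceeds $2\log j$ is at most $j^{-3/2+o(1)}$. The same holds for $-x$. Therefore $\Delta_j\leq2\sqrt{\log j}$ for large $j$ a.s.
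\end{proof}

\subsection{The quantile algorithm.}
For $0<s\leq1$, define
$$
Q_+(s)=\inf\{u\geq0:h(u)\geq s\},\qquad Q_-(s)=\inf\{u\geq0:-h(-u)\geq s\},
$$
with $\inf\emptyset=\infty$. By \eqref{ADM}, both tend to zero with $s$. For $u\geq0$,
\begin{equation}\label{LAYER}
\ell(\pm u)=\int_0^1\bigl(u-Q_\pm(s)\bigr)^+ds.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L-KEY}]
Let $m=\lceil n/2\rceil$, so that $a_n\leq a_k\leq2a_n$ for $m\leq k\leq n$. By the Azuma-Hoeffding inequality and the Borel-Cantelli lemma, almost surely, for large $n$ and all $m\leq j\leq n$,
$$
\Bigl|\sum_{k=j}^{n-1}a_kV_k\Bigr|\leq5a_n\sqrt{(n-j)\log n}.
$$
We claim that for these $n$, simultaneously for all $0<s\leq1$,
\begin{equation}\label{LEVEL}
\pm u_n\leq\max\Bigl(Q_\pm(s),\ \pm u_m-\frac{sna_n}{6}\Bigr)+\frac{15a_n\log n}{s}.
\end{equation}
By symmetry, consider the upper sign, and assume $u_n>Q_+(s)$. Let $j\geq m$ be the smallest index such that $u_k>Q_+(s)$ for all $j\leq k\leq n$. Then $h(u_k)\geq s$ for these $k$, so
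\begin{align*}
u_n&\leq u_j-sa_n(n-j)+5a_n\sqrt{(n-j)\log n}\\
&\leq u_j-\frac{sa_n(n-j)}2+\frac{13a_n\log n}{s}.
\end{align*}
If $j>m$, then $u_j\leq Q_+(s)+2a_n$. If $j=m$, then $n-j\geq n/3$. In both cases \eqref{LEVEL} follows.

(a) Fix $\delta>0$ and $s$ with $Q_+(s)<\infty$, and let $x_n=(u_n-Q_+(s)-\delta)^+$. As $na_n\geq a_1$, \eqref{LEVEL} gives $x_n\leq(x_m-sa_1/12)^+$ for large $n$. By iteration, $x_n=0$ for large $n$. Letting $s,\delta\to0$ and using symmetry, we get $u_n\to0$. We also deduce from \eqref{LEVEL} that
$$
\bigl(\pm u_n-Q_\pm(s)\bigr)^+\leq\Bigl(|u_m|-\frac{sna_n}6\Bigr)^++\frac{15a_n\log n}{s}.
$$
Insert this bound in \eqref{LAYER} for $s\geq a_n$, and bound the integrand by $|u_n|$ for $s<a_n$. This gives \eqref{KEY}.

(b) Here $Q_\pm(s)\leq Cs^{1/\gamma}$ for small $s$. In \eqref{LEVEL}, choose for $s$ the larger of $6|u_m|/(na_n)$ and $(a_n\log n)^{\gamma/(\gamma+1)}$. Denoting by $g_n$ the claimed rate for $u_n$, we obtain from Young's inequality that for every $\delta>0$,
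$$
|u_n|\leq C\Bigl(\frac{|u_m|}{na_n}\Bigr)^{1/\gamma}+C(a_n\log n)^{1/(\gamma+1)}\leq\delta|u_m|+C_\delta g_n.
$$
Since $g_m/g_n$ is bounded, a small $\delta$ gives $|u_n|/g_n\leq|u_m|/(2g_m)+C_\delta$, whence $u_n=O(g_n)$. The bound on $\ell(u_n)$ follows from \eqref{KEY}, because $(a_n\log n)^{2/(\gamma+1)}/(na_n)$ is a weighted geometric mean of $a_n\log n$ and $(na_n)^{-(\gamma+1)/(\gamma-1)}$.

(c) If $a<1$, apply (b) with $\gamma$ close to one. If $a=1$, start from
$$
\dE[u_{n+1}^2|\cF_n]\leq u_n^2-2a_nu_nh(u_n)+a_n^2.
$$
Since $u_n\to0$ and $\mu<a_1f$, the sequence $x_n=n^{2\mu}u_n^2$ satisfies $\dE[x_{n+1}|\cF_n]-x_n\leq(n+1)^{2\mu}a_n^2$ for large $n$ a.s. As $\mu<1/2$, the series $\sum(\dE[x_{n+1}|\cF_n]-x_n)^+$ is a.s. finite. By the Robbins-Siegmund theorem \cite{RS}, a nonnegative adapted sequence with this property converges a.s.
\end{proof}

\subsection{The limit theorems.}

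\begin{proof}[Proof of Theorem \ref{T-FREE}, parts (i)--(iii)]
If $b/2<a\leq1-b/2$, then \eqref{KEY} and $u_n\to0$ give $\ell(u_n)=o(\sqrt{b_n})$. Hence $\vt-\vta\approx S(\zeta)$ by \eqref{DECT} and Lemma \ref{L-DET}(a), and both laws follow.

If $a=b/2$, then $a_nU_n^2=o(r_n)$. By \eqref{SMALLA}, $\|S(U)\|_L=\|S(uh(u))\|_L=0$. Since $0\leq S(\ell(u))\leq S(uh(u))$, \eqref{DECT} and \eqref{DECH} show that both estimators obey the LIL of $\vta+S(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-GAMMA}, sufficiency]
The case $a=b/2$ has just been treated, so let $a>b/2$. By \eqref{DECT}, it is enough to have $\ell(u_n)=o(\sqrt{b_n})$ for the QSL and $\ell(u_n)=O(\sqrt{b_n})$ for the LIL.

If $\gamma>1$, Lemma \ref{L-KEY}(b) gives the former for $a<a^*$ and the latter for $a=a^*$. If $\gamma\leq1$ and $a<1$, combine Lemma \ref{L-KEY}(c) with \eqref{KEY}. If $\gamma\leq1$ and $a=1$, Lemma \ref{L-KEY}(c) gives $\ell(u_n)=O(n^{-\mu(\gamma+1)})$ for all $\mu<1/2$ when $\gamma<1$, and for all $\mu<\min(1/2,a_1f)$ when $\gamma=1$. Under our assumptions, $\mu$ can be chosen so that $\mu(\gamma+1)>b/2$.
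\end{proof}

\begin{proof}[Proof of Theorem \ref{T-BIAS}]
As $F$ is continuous at $\ta$, $\dE[U_n^2|\cF_n]\to\alpha(1-\alpha)$. By \eqref{SMALLA} and Lemmas \ref{L-NOISE}(a) and \ref{L-DET}(b),
$$
S(uh(u))\approx\Bigl(\frac{\alpha(1-\alpha)}{2(1-2\lambda a)}+o(1)\Bigr)a_n.
$$
Under $\AG$, $\ell(u)\sim uh(u)/(\gamma+1)$ as $u\to0$. Since $S$ preserves order,
$$
S(\ell(u))_n=\Bigl(\frac1{\gamma+1}+o(1)\Bigr)S(uh(u))_n+o(\sqrt{b_n}).
$$
Therefore \eqref{DECT} and \eqref{DECH} give $\vartheta-\vta\approx S(\zeta)+(\beta+o(1))a_n$ for both estimators. If $a<b/2$, we conclude from $S(\zeta)_n=O(r_n)$ and $r_n=o(a_n)$. If $a=b/2$, then $a_n=a_1\sqrt{b_n/b_1}$. We expand the square and apply both parts of \eqref{LINQSL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-STD}]
If $b/2<a<b$, Lemma \ref{L-KEY}(c) shows that $u_n^2$ and $b_nu_n/a_n$ are $o(\sqrt{b_n})$. Thus $S(U)\approx0$ by \eqref{TELE} and Lemma \ref{L-DET}(c), and $\vh-\vta\approx S(\zeta)$ by \eqref{DECT} and \eqref{DECH}.

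If $a>b$, Lemma \ref{L-KEY}(c) gives $u_n=o(\sqrt{b_n})$, and \eqref{DECH2} becomes $\vh-\vta\approx S(\zeta-c_\alpha U^*)$.

Let now $a=b$. Then $\rho>\lambda$ and, for some $\delta_n\to0$,
$$
u_{n+1}=\bigl(1-(\rho+\delta_n)b_n\bigr)u_n-b_n\rho V_n/f.
$$
Put $y=S^\rho(-\rho V/f)$ and $M^{(1)}=S^\rho(-\rho U^*/f)$. By Lemma \ref{L-NOISE}, $y\approx M^{(1)}$ and $\|y\|<\infty$. The difference $u-y$ solves \eqref{FILTER} with coefficient $\rho+\delta_n$ and input $-\delta_ny_n\approx0$. Hence $u\approx M^{(1)}$ by Lemma \ref{L-DET}(a). In particular, any term $o(|u_n|)$ is $\approx0$, and \eqref{DECH2} gives
$$
\vh-\vta\approx M^{(2)}:=S\bigl(\zeta-c_\alpha U^*-c_\alpha fM^{(1)}\bigr).
$$
The pair $(M^{(1)},M^{(2)})$ is $S^A(\veps)$, where
$$
A=\begin{pmatrix}\rho&0\\c_\alpha f&1\end{pmatrix},\qquad
\veps_n=\begin{pmatrix}-\rho U_n^*/f\\ \zeta_n-c_\alpha U_n^*\end{pmatrix}.
$$
This matrix becomes stable when the second coordinate is multiplied by a small constant, so Lemma \ref{L-NOISE}(b) applies. The equation for $\Sigma$ reads
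\begin{align*}
2(\rho-\lambda)\Sigma_{11}&=(\rho/f)^2\alpha(1-\alpha),\\
(1+\rho-2\lambda)\Sigma_{12}+c_\alpha f\Sigma_{11}&=(\rho/f)\,\alpha\bigl(\vta-\ta+c_\alpha(1-\alpha)\bigr),\\
2(1-\lambda)\Sigma_{22}+2c_\alpha f\Sigma_{12}&=\sigma^2.
\end{align*}
Solving it and using \eqref{SIGTAU}, we find $\Sigma_{22}=\kappa v$ with $v$ given by \eqref{MIXED}.
\end{proof}

\section{Proofs of the optimality results}\label{S-N}

\subsection{The moment conditions.}

\begin{proof}[Proof of Theorem \ref{T-MOM}]
Consider first $\|\cdot\|_L$ with $b<1$. Since $(\theta_n)$ is a.s. bounded, $Y_n$ and $Z_n$ are both equal to $X_{n+1}^+/(1-\alpha)+O(1)$. On the event $\{\|\vartheta-\vta\|_L<\infty\}$, \eqref{SQALGO} therefore gives $X_{n+1}^+=O(r_n/b_n)=O(\sqrt{n^b\log n})$. If this event has positive probability, $\ML$ follows from the second Borel-Cantelli lemma and \eqref{SERIES}.

In the other cases, we must deduce $\MQ$ from $\dP(\|\vartheta-\vta\|<\infty)>0$. We use symmetrization, and the fact that $(\theta_n)$ ignores the exact size of large observations. Choose $K$ such that
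$$
E=\bigl\{\|\vartheta-\vta\|<\infty,\ \sup\nolimits_n\theta_n\leq K\bigr\}
$$
has positive probability. We may assume $\dP(X>K)>0$. Let $X_n'=X_n$ if $X_n\leq K$, and otherwise let $X_n'$ be an independent draw from the law of $X$ given $X>K$. Primes refer to the algorithm run with $(X_n')$. Conditionally on the $\sigma$-field $\mathcal G$ generated by all the $\rI_{\{X_n\leq K\}}$ and $X_n\rI_{\{X_n\leq K\}}$, the two samples are independent with the same law. Hence
$$
\dP(E\cap E')=\dE\bigl[\dP(E|\mathcal G)^2\bigr]>0.
$$
On $E\cap E'$, we have $\theta_n=\theta_n'$ for all $n$ by induction. Thus $\vartheta_n-\vartheta_n'=S(\chi)_n+o(\sqrt{b_n})$, where the variables $\chi_n=(X_{n+1}-X_{n+1}')/(1-\alpha)$ are i.i.d. and symmetric. By Lemma \ref{L-DET}(a) and the zero-one law, $\|S(\chi)\|$ is a.s. equal to a finite constant $C$.

For $T>0$, changing the sign of those $\chi_n$ with $|\chi_n|>T$ preserves the law of the sequence. By the triangle inequality, $\|S(\chi\rI_{\{|\chi|\leq T\}})\|\leq C$ a.s. Lemma \ref{L-NOISE}(b) gives $\kappa\dE[\chi_1^2\rI_{\{|\chi_1|\leq T\}}]\leq C^2$ for every $T$. Hence $\chi_1$ is square integrable, and so is $X$ given $X>K$.
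\end{proof}

\subsection{The case of large quantile steps.}
The next lemma shows that no distribution makes $\ell(u_n)$ much smaller than $a_n$ on average at all times.

\begin{lem}\label{L-LOWER}
If $a<1/2$, then for every admissible law,
$$
\limsup_{n\to\infty}\frac{\log^4n}{na_n}\sum_{k=n}^{2n-1}\ell(u_k)>0\qquad\text{a.s.}
$$
\end{lem}

\begin{proof}
Let $\alpha_0=\min(\alpha,1-\alpha)$, so that $|U_k|\geq\alpha_0$, and let $W(s)=Q_+(s)+Q_-(s)$. If $W(s)=0$ for some $s>0$, then $\ell(u)\geq s|u|$, and the claim follows from $|u_k|+|u_{k+1}|\geq\alpha_0a_k$.

Otherwise, $W(2^{-j})$ is positive and tends to zero. As $\prod_{j\geq2}(1-2/j^2)>0$, there are infinitely many $j$ for which $s=2^{-j}$ satisfies $W(s)-W(s/2)\geq2W(s)/j^2$. By symmetry, we may assume that for infinitely many $j$,
$$
d:=Q_+(s)-Q_+(s/2)\geq W/j^2,\qquad\text{where } W=W(s).
$$
Take such a $j$, large. Let $K=64/\alpha_0^2$ and let $n$ be the largest integer with $a_n\geq KsW$. Then $a_n\leq2KsW\leq\min(d/4,2^{-j})$. In particular, $n$ grows at least geometrically in $j$. By \eqref{LAYER},
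\begin{equation}\label{OUTSIDE}
\ell(u)\geq sd/8\qquad\text{for } u\notin J:=[-2W,\ Q_+(s)-3d/4].
\end{equation}
Let $\psi$ be the continuous function which vanishes outside $[-3W,Q_+(s)]$, has slope one on $[-3W,Q_+(s)-d/2]$, and is affine on the remaining interval. Then
$$
0\leq\psi\leq4W,\qquad \psi'\geq-8j^2,\qquad \psi h\leq4Ws\leq\alpha_0^2a_n/16.
$$
The primitive $\Psi(u)=\int_{-\infty}^u\psi(t)dt$ takes its values in $[0,1]$ for large $j$. For $n\leq k<2n$, we have $\alpha_0a_n/2\leq|u_{k+1}-u_k|\leq a_n\leq d/4$. A step starting in $J$ thus stays in the interval where $\psi'=1$. Taylor's formula gives
\begin{align*}
\Psi(u_{k+1})-\Psi(u_k)&\geq-a_k\psi(u_k)U_k+\frac{\alpha_0^2a_n^2}8\rI_{\{u_k\in J\}}-4j^2a_n^2\rI_{\{u_k\notin J\}}\\
&\geq-a_k\psi(u_k)V_k+\frac{\alpha_0^2a_n^2}{16}-5j^2a_n^2\rI_{\{u_k\notin J\}}.
\end{align*}
Sum over $n\leq k<2n$. By the Azuma-Hoeffding inequality, the martingale term exceeds $\alpha_0^2na_n^2/32$ in absolute value with probability at most $2\exp(-cna_n^2)$. This is summable in $j$ because $a<1/2$. Since $na_n^2\to\infty$, almost surely, for all large selected $j$, at least $cn/j^2$ indices satisfy $u_k\notin J$. By \eqref{OUTSIDE},
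$$
\sum_{k=n}^{2n-1}\ell(u_k)\geq\frac{cnsW}{j^4}\geq\frac{cna_n}{\log^4n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-FREE}, part (iv)]
For $n_0\leq n\leq k<2n$, the coefficient of $x_k$ in $\sum_{i\leq4n}S(x)_i$ is
$$
\sum_{i=k+1}^{4n}b_k\prod_{l=k+1}^{i-1}(1-b_l)\geq1-\prod_{l=k+1}^{4n}(1-b_l)\geq1-e^{-b_1/2}.
$$
If either seminorm of $S(\ell(u))$ is finite, it follows that
$$
\sum_{k=n}^{2n-1}\ell(u_k)\leq C\sum_{i\leq4n}S(\ell(u))_i=O\bigl(n^{1-b/2}\sqrt{\log n}\bigr).
$$
For $a<b/2$, this contradicts Lemma \ref{L-LOWER}. So $\|S(\ell(u))\|=\infty$ a.s. If the corresponding moment condition holds, then $\|S(\zeta)\|<\infty$ and we conclude from \eqref{DECT}. If it fails, Theorem \ref{T-MOM} applies.
\end{proof}

\subsection{The case of small quantile steps.}
Here the obstruction is that $(\theta_n)$ may approach $\ta$ slowly and from one side.

\begin{lem}\label{L-TRAP}
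Assume $\AG$ and let $0<\mu<a-1/2$.
\begin{enumerate}
\item[(a)] If $a<1$, $\gamma>1$ and $\mu=(1-a)/(\gamma-1)$, there is $K>0$ such that $u_n\sim Kn^{-\mu}$ with positive probability.
\item[(b)] If $a=1$, and either $\gamma>1$, or $\gamma=1$ and $\mu>a_1f$, then $\liminf n^\mu u_n>0$ with positive probability.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, we can choose $c_0>0$ and $0<\delta<1/2$ small enough that $g_n=c_0n^{-\mu}$ satisfies, for large $n$,
\begin{equation}\label{BARRIER}
a_nh\bigl((1+2\delta)g_n\bigr)\leq g_n-g_{n+1},\qquad a_n\leq\delta g_n.
\end{equation}

We first check that $\dP(u_j\geq2g_j)>0$ for every large $j$. As $F(\ta)<1$, there is $x>0$ with $\dP(X>\ta+x)>0$. Suppose that $X_2,\ldots,X_j$ all exceed $\ta+x$. Then $u_k$ increases by $\alpha a_k$ whenever $u_k\leq x$, and it never decreases by more than $a_k$. Since $a_k\to0$ and $\sum a_k=\infty$, this forces $u_j\geq x/2$ when $j$ is large.

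Let $R_n=\sum_{k\geq n}a_kV_k$. We have $\sum a_k^2/g_k^2<\infty$ and, by an Abel transform,
$$
|R_n|\leq2g_n\sup_{i\geq n}\Bigl|\sum_{k\geq i}\frac{a_kV_k}{g_k}\Bigr|.
$$
So $R_n=o(g_n)$ a.s. Moreover, by Doob's inequality, for large $j$ the event that $|R_n|\leq\delta g_n$ for all $n\geq j$ has conditional probability at least $1/2$ given $\cF_j$. We work on its intersection with $\{u_j\geq2g_j\}$, which has positive probability.

The sequence $y_n=u_n-R_n$ satisfies $y_{n+1}=y_n-a_nh(u_n)$ and $y_j\geq g_j$. Suppose that $y_n\geq g_n$. If $y_n\geq(1+\delta)g_n$, then $y_{n+1}\geq y_n-a_n\geq g_n$. Otherwise, $u_n\leq(1+2\delta)g_n$ and \eqref{BARRIER} gives $y_{n+1}\geq g_{n+1}$. Hence $y_n\geq g_n$ for all $n\geq j$, and $u_n\sim y_n$. This proves (b).

In case (a), we get $y_{n+1}=y_n-(f+o(1))a_ny_n^\gamma$ on the same event. Thus $y_{n+1}^{1-\gamma}-y_n^{1-\gamma}\sim(\gamma-1)fa_n$, and it remains to sum.
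\end{proof}

\begin{proof}[Proof of Theorem \ref{T-GAMMA}, necessity]
The case $a<b/2$ is covered by Theorem \ref{T-FREE}(iv), and the failure of QSL$(\tau^2)$ at $a=b/2$ by Theorem \ref{T-BIAS}.

Let $a^*\leq a<1$, so that $\gamma>1$, and let $\mu=(1-a)/(\gamma-1)$. Then
$$
2\mu+1-a=\mu(\gamma+1)\leq b/2,
$$
with equality only for $a=a^*$. In particular, $\mu<a-1/2$. By Lemma \ref{L-TRAP}(a), $\ell(u_n)\sim cn^{-\mu(\gamma+1)}$ on an event of positive probability. If $a>a^*$, then $\|S(\ell(u))\|=\infty$ there, and both laws fail by \eqref{DECT}. If $a=a^*$, then $S(\ell(u))_n/(1-\alpha)\sim c'\sqrt{b_n}$ there, with $c'>0$. By \eqref{LINQSL}, the limit in the QSL is then $\kappa\tau^2+c'^2$ on this event.

Finally, let $a=1$, with either $\gamma>1$, or $\gamma=1$ and $4a_1f<b$. Lemma \ref{L-TRAP}(b) applies with some $\mu$ such that $\mu(\gamma+1)<b/2$. Again $\|S(\ell(u))\|=\infty$ with positive probability.
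\end{proof}

\begin{proof}[Proof of Theorem \ref{T-FREE}, optimality]
Let $F(1+u)=\alpha+\mathrm{sign}(u)|u|^\gamma$, truncated to $[0,1]$, with $\gamma>1$. This law is bounded, has a density, and satisfies $\AG$ with $\ta=1$. Since $a^*$ decreases to $1-b/2$ as $\gamma\to\infty$, the optimality of (i) and (ii) follows from Theorem \ref{T-GAMMA}. For the standard estimator, there are three cases.

If $a\leq b/2$, Theorem \ref{T-BIAS} shows that QSL$(\tau^2)$ fails, and that LIL$(\tau^2)$ fails when $a<b/2$.

If $b/2<a\leq1-b/2$, Lemma \ref{L-KEY}(b) gives $h(u_n)=o(\sqrt{b_n})$ for $\gamma$ large enough. By \eqref{DECH2}, $(\vh_n)$ satisfies QSL$(\sigma^2)$ and LIL$(\sigma^2)$, and $\sigma^2>\tau^2$ by \eqref{SIGTAU}.

If $a>1-b/2$, choose $\gamma$ so that $a^*<a$. The previous proof provides an event of positive probability on which $u_n>0$ for large $n$ and $\|S(\ell(u))\|=\infty$. On this event, for large $n$,
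$$
\ell(u_n)-(1+u_n)h(u_n)\leq-h(u_n)\leq-\ell(u_n).
$$
Then \eqref{DECH2} shows that $\|\vh-\vta\|=\infty$ there, for both seminorms.
\end{proof}

\end{document}
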